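# A short proof of decompletion for relative $(\varphi,\Gamma)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya and Liu attach imperfect period rings to a perfectoid tower, and give a cohomological condition under which $(\varphi,\Gamma)$-modules descend to these rings. This is the relative form of the Cherbonnier–Colmez theorem. We give a short proof, using nothing about period rings beyond Witt vector arithmetic. The proof treats the integral rings and the Robba ring together, imposes no freeness or étaleness condition, and includes the comparison of cohomology.

## 0. Introduction

This paper concerns the decompletion theorem of [KL2], which passes from the perfect period rings of [KL1] to imperfect ones. In this introduction, we state the theorem, recall the existing proofs, and indicate where ours is simpler.

### 0.1. The decompletion theorem

Let $\psi=(A_0\to A_1\to\cdots)$ be a perfectoid finite étale tower with Galois group $\Gamma$. Its tilt gives rise to a ring of Witt vectors $\tilde{\mathbf A}$, an overconvergent subring $\tilde{\mathbf A}^\dagger$, and an extended Robba ring $\tilde{\mathbf C}$. The finite levels of the tower cut out imperfect subrings $\mathbf A$, $\mathbf A^\dagger$, $\mathbf C$.

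**Theorem 0.1.1.** *Suppose that $\psi$ is decompleting, or more generally that Hypothesis 1.1.3 holds.*

*(a) Base extension gives equivalences among the exact tensor categories of $(\varphi,\Gamma)$-modules over $\mathbf A^\dagger$, $\tilde{\mathbf A}^\dagger$, $\mathbf A$ and $\tilde{\mathbf A}$.*

*(b) The same holds for $\mathbf C$ and $\tilde{\mathbf C}$.*

*(c) These equivalences preserve $(\varphi,\Gamma)$-cohomology.*

This is the content of [KL2, Theorems 5.7.3 and 5.7.5], together with the comparison of cohomology which follows them. The auxiliary rings occurring there are treated in §4.2. We do not address the extension to pseudocoherent modules [KL2, §§5.8–5.9], or the separate question of which towers are decompleting.

Two points of interpretation are discussed in the appendix.

- A $\Gamma$-structure is a continuous group action, as in [KL2, Example 5.5.6], so our towers are Galois. There is also a definition by descent data in [KL2], intended to include other towers, but if it is read literally then (a) fails for every tower over $\mathbb Q_p$.
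- Exactness in the definition of a decompleting tower is taken to mean strict exactness, as it is from [KL2, Lemma 5.6.3] onward. Lemma A.1 shows that the two conditions agree in a setting which includes all the Galois towers shown there to be decompleting.

### 0.2. Earlier proofs

For the cyclotomic tower, (a) is due to Cherbonnier and Colmez [CC]. It was extended to families and to certain toric towers by the Tate–Sen method [BC, AB]. The argument of [KL2], modeled on [K2], replaces normalized traces with a cohomological hypothesis in characteristic $p$. It also uses finite étale algebras and local systems over the various period rings, and a nonnoetherian version of Kiehl's theory of quasi-Stein spaces. The step concerning $\Gamma$-modules over Banach rings is axiomatized in [DLLZ, Appendix A], where uniform strict exactness is an assumption.

The closest later work is by Diao, Moon and Yao [DMY], who regard some descent arguments of [KL2] as incomplete. For toric towers over $p$-adic fields, under axioms imposed on all finite étale covers, they prove descent for étale $(\varphi,\Gamma)$-modules in [DMY, §§5–7 and Appendix A]. Its technical core is a norm-compatible lifting of cochains, followed by dévissage. They note that they have no general decompletion theory for non-étale modules over the Robba ring.

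### 0.3. The present proof

There are three main simplifications.

1. We express exactness as an inequality which holds for all cochains and tolerates small errors. Teichmüller lifts are additive up to such an error. The inequality therefore passes digit by digit from characteristic $p$ to the rings of types $\mathbf A$ and $\mathbf C$ at once (§2.1).
2. We encode a projective module and its group action in one matrix cocycle whose value at the identity is an idempotent. A single iteration then descends both (§2.2).
3. We glue modules over infinitely many intervals using elementary matrices and a geometric series (§3.2). This replaces the theory of quasi-Stein spaces.

No adic spaces, étale covers or local systems enter the proof.

Several ingredients are borrowed, though we prove them all. Successive approximation of cocycles goes back to Sen [Sen], and appears in cohomological form in [KL2, Lemma 5.6.9] and [DLLZ]. Lemmas 1.2.1 and 2.1.3 adapt [KL2, 5.2.7, 5.2.8, 5.6.4]. Definition 2.1.1 is a variant of the normed exactness of Clausen and Scholze [Sch]. The Frobenius estimates of §3.1 are standard; compare [KL1, K2]. The identity used in §3.2 is Whitehead's, and approximation by elementary matrices followed by Cartan factorization is used over fields in [K1].

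## 1. Period rings

We begin by fixing notation, then compute the distance from an element of a perfect period ring to the imperfect subring.

### 1.1. Definitions

**Hypothesis 1.1.1.** Throughout, let $E$ be a complete discretely valued field with uniformizer $\varpi$ and finite residue field $\mathbb F_{q_0}$ of characteristic $p$. Fix a power $q>1$ of $q_0$. Write $\varphi_0$ and $\varphi$ for the $q_0$-power and $q$-power Frobenius maps and for their $\mathfrak o_E$-linear lifts.

Let $\tilde R$ be a perfect $\mathbb F_{q_0}$-algebra, complete for a power-multiplicative norm. Let $\Gamma$ be a profinite group acting continuously and isometrically on this algebra, with a decreasing basis $(\Gamma_n)$ of open normal subgroups.

All norms are nonarchimedean, and matrices and functions carry supremum norms. We write $O(c)$ for an element of norm at most $c$, and put $\eta=p^{-1/2}$.

**Definition 1.1.2.** Let $\tilde{\mathbf A}=W_\varpi(\tilde R)$ be the ring of ramified Witt vectors. Its elements are the sums $x=\sum_{i\ge0}\varpi^i[x_i]$. We call the $x_i$ the *digits* of $x$, and give $\tilde{\mathbf A}$ the topology of digitwise convergence. For $t>0$, put
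$$|x|_t=\sup_i p^{-i}|x_i|^t.$$
Let $\tilde{\mathbf A}^r$ consist of those $x$ for which $p^{-i}|x_i|^r\to0$, and put $\tilde{\mathbf B}^r=\tilde{\mathbf A}^r[\varpi^{-1}]$. Let $\tilde{\mathbf C}^{[s,r]}$ and $\tilde{\mathbf C}^r$ be the completions of $\tilde{\mathbf B}^r$ for the norms $|\cdot|_t$ with $t\in[s,r]$ and $t\in(0,r]$ respectively. Let $\tilde{\mathbf A}^\dagger$ and $\tilde{\mathbf C}$ be the direct limits of the $\tilde{\mathbf A}^r$ and the $\tilde{\mathbf C}^r$ as $r\to0$.

We use the following standard consequences of the homogeneity of the Witt addition polynomials (see [KL1, §§4.1, 5.1], and [FF, Chapter 1] for ramified Witt vectors). The norm $|\cdot|_t$ is submultiplicative and log-convex in $t$. The ring $\tilde{\mathbf A}^r$ is complete for $|\cdot|_r$. The Teichmüller map $\tilde R\to\tilde{\mathbf A}^r$ and the inclusion $\tilde{\mathbf A}^r\to\tilde{\mathbf A}$ are continuous. Finally,
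$$\bigl|[x]\pm[y]-[x\pm y]\bigr|_t\le p^{-1}\max\{|x|,|y|\}^t. \tag{1}$$
Note that $\Gamma$ acts continuously and isometrically, and that $|\varphi(x)|_{t/q}=|x|_t$.

**Hypothesis 1.1.3.** Suppose given, for all small $r>0$, closed $\Gamma$-stable $\mathfrak o_E$-subalgebras $\mathbf A^r\subseteq\tilde{\mathbf A}^r$, with $\mathbf A^r\subseteq\mathbf A^s$ for $s\le r$ and $\varphi_0(\mathbf A^r)\subseteq\mathbf A^{r/q_0}$. Put $\mathbf A^\dagger=\bigcup_r\mathbf A^r$. Assume that $R=\mathbf A^\dagger/(\varpi)$ is a subring of $\tilde R$ with the following properties.

(a) The perfect closure $R^{\mathrm{perf}}$ is dense in $\tilde R$.

(b) For some $r$, the map $\mathbf A^r\to R$ is strict surjective for the norms $|\cdot|_r$ and $|\cdot|^r$. In particular, $R$ is closed in $\tilde R$.

(c) For all large $n$, the complex of continuous inhomogeneous cochains $C^\bullet(\Gamma_n,\varphi_0^{-1}(R)/R)$ is strict exact. That is, in each degree there is a constant $c$ such that every cocycle $x$ has a primitive of norm at most $c|x|$.

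Let $\mathbf A$ be the $\varpi$-adic closure of $\mathbf A^\dagger$ in $\tilde{\mathbf A}$, so that $\mathbf A/(\varpi)=R$. Put $\mathbf B^r=\mathbf A^r[\varpi^{-1}]$. Let $\mathbf C^{[s,r]}$ and $\mathbf C^r$ be the closures of $\mathbf B^r$ in $\tilde{\mathbf C}^{[s,r]}$ and $\tilde{\mathbf C}^r$, and put $\mathbf C=\varinjlim_r\mathbf C^r$.

**Example 1.1.4.** For a tower $\psi$, the ring $\mathbf A^r$ of [KL2, Definition 5.2.1] consists of those $x\in\tilde{\mathbf A}^r$ with $\theta(\varphi_0^{-n}(x))\in A_n$ whenever $q_0^{-n}\le r$. Conditions (a) and (b) say that $\psi$ is weakly decompleting, and (c) says that it is decompleting.

**Convention 1.1.5.** Continuous cochains with values in a direct limit, such as $\mathbf A^\dagger$ or $\mathbf C$, are by definition the direct limit of the continuous cochains with values in its terms.

A continuous map from a profinite set to a complete metrizable nonarchimedean abelian group is a uniformly convergent sum of locally constant maps. Such maps therefore lift along open continuous surjections of these groups. For a quotient norm, the lift increases the norm by a factor as close to $1$ as we wish. We use this without comment.

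**Definition 1.1.6.** Let $\Lambda$ be a topological ring on which an open subgroup $G$ of $\Gamma$ acts. A *matrix cocycle* is a continuous map $U\colon G\to M_\ell(\Lambda)$ satisfying
$$U_{\gamma\gamma'}=U_\gamma\,\gamma(U_{\gamma'}).$$
We do not require $U_1=1$. The matrix $e=U_1$ is idempotent, and $v\mapsto U_\gamma\gamma(v)$ is a semilinear action on $e\Lambda^\ell$. Every *$G$-module*, meaning a finite projective module with a continuous semilinear action, arises in this way: write it as $e\Lambda^\ell$, and let the columns of $U_\gamma$ be the images of the columns of $e$. The *conjugate* $gU_\gamma\gamma(g)^{-1}$ by an invertible matrix $g$ defines an isomorphic $G$-module.

A *$\varphi$-module* is a finite projective module $M$ with an isomorphism $\varphi^*M\cong M$. A *$(\varphi,\Gamma)$-module* is a $\Gamma$-module with an equivariant isomorphism of this kind. Its cohomology is that of the total complex of $\varphi-1\colon C^\bullet(\Gamma,M)\to C^\bullet(\Gamma,M)$.

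### 1.2. Distances

**Lemma 1.2.1.** *There exist $r_0>0$ and a set-theoretic section $\sigma\colon R\to\mathbf A^{r_0}$ such that*
$$|\sigma(x)-[x]|_t\le\eta|x|^t\qquad(0<t\le r_0). \tag{2}$$
*For $t\le r\le r_0$, the $\varpi$-adic expansion $x=\sum_i\varpi^i\sigma(x_i)$ of any $x\in\mathbf A[\varpi^{-1}]\cap\tilde{\mathbf B}^r$ converges for $|\cdot|_t$, and $|x|_t=\max_ip^{-i}|x_i|^t$.*

*Proof.* By Hypothesis 1.1.3(b), there are $r_1>0$, $c\ge1$ and lifts with $|\sigma(x)|_{r_1}\le c|x|^{r_1}$. Since $\varpi$ divides $\sigma(x)-[x]$, for $t\le r_1$ we have
$$|\sigma(x)-[x]|_t\le p^{-1}(pc)^{t/r_1}|x|^t.$$
This gives (2) for small $r_0$.

Put $x^{(n)}=\sum_{i\ge n}\varpi^i\sigma(x_i)\in\tilde{\mathbf B}^r$. Its $n$-th digit is $x_n$, so $|x^{(n+1)}|_t\le|x^{(n)}|_t$. Fix $n$, put $L=|x^{(n)}|_t$, and write $x^{(n)}=\sum_{i\ge n}\varpi^i[z_i]$. We claim that
$$x^{(m)}=\sum_{i\ge m}\varpi^i[z_i]+O(\eta L)\qquad(m\ge n).$$
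Given this for $m$, comparing $m$-th digits yields $p^{-m}|x_m-z_m|^t\le\eta L$. Hence $\varpi^m\sigma(x_m)=\varpi^m[z_m]+O(\eta L)$ by (1) and (2), which gives the claim for $m+1$.

Thus $\lim_m|x^{(m)}|_t\le\eta|x^{(n)}|_t$ for every $n$, so the limit is zero. The formula for $|x|_t$ now follows from (2). ∎

**Definition 1.2.2.** An *interval* $I$ is either $[0,r]$ or $[s,r]$ with $0<s\le r$. In these two cases, let $\Lambda^I\subseteq\tilde\Lambda^I$ denote $\mathbf A^r\subseteq\tilde{\mathbf A}^r$ and $\mathbf C^{[s,r]}\subseteq\tilde{\mathbf C}^{[s,r]}$ respectively. We assume $r\le r_0$ whenever $\Lambda^I$ is mentioned. The norm on these rings is $|x|=\max_t|x|_t$, where $t$ runs over the nonzero endpoints of $I$. Thus $\varphi\colon\tilde\Lambda^I\to\tilde\Lambda^{I/q}$ is an isometry.

For $x$ in $\tilde R$ or $\tilde\Lambda^I$, write $\|x\|$ for the distance from $x$ to $R$ or $\Lambda^I$. For a finite sum $x=\sum_i\varpi^i[x_i]\in\tilde\Lambda^I$, put
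$$\nu(x)=\max_{i,t}p^{-i}\|x_i\|^t.$$

**Lemma 1.2.3.** *For such a finite sum, $\max\{\|x\|,\eta|x|\}=\max\{\nu(x),\eta|x|\}$.*

*Proof.* By Lemma 1.2.1, $\|x\|$ is the infimum of $|x-y|$ over the finite sums $y=\sum_i\varpi^i\sigma(y_i)\in\Lambda^I$ with $|y|\le|x|$. For these, (1) and (2) give
$$x-y=\sum_i\varpi^i[x_i-y_i]+O(\eta|x|).$$
The infimum of the norms of the sums on the right is $\nu(x)$. ∎

## 2. $\Gamma$-modules

We next descend $\Gamma$-modules over a single interval.

### 2.1. Exactness with constants

**Definition 2.1.1.** Let $Q^\bullet$ be a complex of complete normed groups with $|dx|\le|x|$, and let $c\ge1$. We say that $Q^\bullet$ is *$c$-exact in degree $k$* if for every $x\in Q^k$ there exists $y\in Q^{k-1}$ with
$$|y|\le c|x|,\qquad|x-dy|\le c|dx|.$$
A strict exact complex has this property for some $c$ depending on $k$: subtract from $x$ a bounded primitive of $dx$, then take a bounded primitive of the difference.

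**Lemma 2.1.2.** *In Definition 2.1.1, it is enough to achieve $|y|\le c|x|$ and $|x-dy|\le\max\{c|dx|,\lambda|x|\}$ for a fixed $\lambda<1$.*

*Proof.* Repeatedly replace $x$ with $x-dy$, which does not change $dx$. Either we reach an element of norm at most $c|dx|$, or the norms tend geometrically to zero. In both cases the sum of the elements $y$ has the required properties. ∎

**Lemma 2.1.3.** *For all large $n$ and every $k$, the complex $C^\bullet(\Gamma_n,\tilde R/R)$ is $c$-exact in degree $k$ for some $c$.*

*Proof.* Put $Q_m^\bullet=C^\bullet(\Gamma_n,\varphi_0^{-m}(R)/R)$, and choose $c_1$ such that $Q_1^\bullet$ is $c_1$-exact in degree $k$. We show by induction that every $Q_m^\bullet$ is $c$-exact in degree $k$, for $c=4c_1^2$.

The map $\varphi_0$ identifies $Q_{m+1}^\bullet/Q_1^\bullet$ with $Q_m^\bullet$ and raises norms to the power $q_0$. This quotient is therefore exact with constant $c^{1/q_0}\le2c_1$. Allowing a factor $2$ for lifting, we can write any $x\in Q^k_{m+1}$ as
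$$x=dy+x'+x'',\qquad x'\in Q_1^k,\quad|y|\le4c_1|x|,\quad|x''|\le4c_1|dx|.$$
Then $|x'|\le4c_1|x|$ and $|dx'|\le4c_1|dx|$. Applying $c_1$-exactness to $x'$ completes the induction.

By Hypothesis 1.1.3(a), any $x\in C^k(\Gamma_n,\tilde R/R)$ lies within $|x|/(2c)$ of some $Q_m^k$. We conclude by Lemma 2.1.2 with $\lambda=1/2$. ∎

**Proposition 2.1.4.** *For all large $n$ and every $k$, there exists $r>0$ such that $C^\bullet(\Gamma_n,\tilde\Lambda^I/\Lambda^I)$ is $2$-exact in degree $k$ for every interval $I\subseteq[0,r]$.*

*Proof.* Let $c$ be twice the constant of Lemma 2.1.3. Choose $r\le r_0$ and $\kappa>1$ with $\kappa c^r<\min\{2,\eta^{-1}\}$.

First consider a finite sum $x=\sum_i\varpi^i[x_i]$ with $x_i\in C^k(\Gamma_n,\tilde R)$. Choose $y_i\in C^{k-1}(\Gamma_n,\tilde R)$ with
$$|y_i|\le c|x_i|,\qquad\|x_i-dy_i\|\le c\|dx_i\|,$$
and put $y=\sum_i\varpi^i[y_i]$. Then $|y|\le c^r|x|$, and (1) gives
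$$x-dy=\sum_i\varpi^i[x_i-dy_i]+O(\eta c^r|x|),\qquad dx=\sum_i\varpi^i[dx_i]+O(\eta|x|).$$
Applying Lemma 1.2.3 to the values of these two sums, we obtain
$$\|x-dy\|\le c^r\max\{\|dx\|,\eta|x|\}.$$

Such finite sums are dense in $C^k(\Gamma_n,\tilde\Lambda^I)$. Given $\xi\in C^k(\Gamma_n,\tilde\Lambda^I/\Lambda^I)$, we may therefore choose $x$ with $|x|\le\kappa|\xi|$ whose image lies within $\eta|\xi|$ of $\xi$. The image $\bar y$ of $y$ then satisfies
$$|\bar y|\le2|\xi|,\qquad|\xi-d\bar y|\le\max\{2|d\xi|,\kappa c^r\eta|\xi|\}.$$
Now apply Lemma 2.1.2. ∎

### 2.2. Small cocycles

**Hypothesis 2.2.1.** Throughout §2.2, fix an interval $I$ and an open subgroup $G$ of $\Gamma$. Write $\Lambda\subseteq\tilde\Lambda$ for $\Lambda^I\subseteq\tilde\Lambda^I$, and put $Q^\bullet=C^\bullet(G,\tilde\Lambda/\Lambda)$. For $b\ge1$, call a matrix cocycle $U$ with $e=U_1$ *$(b,\epsilon)$-small* if
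$$|U_\gamma|\le b,\qquad|U_\gamma-e|\le\epsilon,\qquad|\gamma(e)-e|\le\epsilon\qquad(\gamma\in G).$$

**Lemma 2.2.2.** *Let $M$ be the $G$-module over $\Lambda$ defined by a $(b,\epsilon)$-small cocycle $U$, where $2b\epsilon<1$. If $Q^\bullet$ is $2$-exact in degree $k$, then $H^k(G,M\otimes_\Lambda(\tilde\Lambda/\Lambda))=0$.*

*Proof.* The cochains form the group $e(Q^\bullet)^\ell$. The differential $d_U$ is obtained from $d$ by multiplying its first term by $U_{\gamma_1}$.

Suppose $d_Ux=0$. As $(d_U-d)x=(U_{\gamma_1}-\gamma_1(e))\gamma_1(x)$, we have $|dx|\le\epsilon|x|$. Choose $y\in(Q^{k-1})^\ell$ with $|y|\le2|x|$ and $|x-dy|\le2\epsilon|x|$. Then
$$x-d_U(ey)=e(x-dy)-(U_{\gamma_1}-e)\gamma_1(y)=O(2b\epsilon|x|).$$
Iterating shows that $x$ is a coboundary. ∎

**Lemma 2.2.3.** *For each $b\ge1$ there exists $\epsilon_0>0$, depending only on $b$, with the following property. If $Q^\bullet$ is $2$-exact in degrees $0$ and $1$, then every $(b,\epsilon_0)$-small cocycle $U$ over $\tilde\Lambda$ is conjugate to a cocycle over $\Lambda$.*

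*Proof.* Put $\epsilon_0=\epsilon^2/3$, with $\epsilon\in(0,1)$ to be chosen. Exactness in degree $0$ gives $\|e\|\le2\epsilon_0$, so there is a matrix $P$ over $\Lambda$ with $|P-e|\le\epsilon^2$. Then $|P|\le b$, $|\gamma(P)-P|\le\epsilon$ and $|P^2-P|\le b\epsilon$. Moreover,
$$|U-P|\le\epsilon,\qquad\delta:=\|U\|\le\epsilon^2. \tag{3}$$

Write $\lesssim$ for an inequality up to a constant depending only on $b$. Keeping $P$ fixed, we show that any cocycle $U$ satisfying (3) has a conjugate $U'$, by a matrix $1+Y$ with $|Y|\lesssim\delta$, such that $\|U'\|\lesssim\epsilon\delta$. This suffices. Indeed, for $\epsilon$ small in terms of $b$, the cocycle $U'$ again satisfies (3) and $\|U'\|\le\delta/2$. On iterating, the product of the matrices $1+Y$ converges to the required conjugating matrix.

Write $x\approx y$ if $\|x-y\|\lesssim\epsilon\delta$. This relation is preserved by $G$ and by multiplication by $P$ on either side. Write $U=V+W$, where $V$ is a continuous function with values over $\Lambda$ and $|W|\le2\delta$. In any product with a factor of norm $\lesssim\delta$, we may replace $P^2$, or a translate of $P$, $U_\gamma$ or $V_\gamma$, by $P$.

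Modulo matrices over $\Lambda$, the cocycle identity equates $W_{\gamma\gamma'}$ with $V_\gamma\gamma(W_{\gamma'})+W_\gamma\gamma(U_{\gamma'})$. Hence
$$W_{\gamma\gamma'}\approx P\gamma(W_{\gamma'})+W_\gamma P. \tag{4}$$
It follows that $X=PWP$ satisfies $dX\approx0$. By exactness in degree $1$, there is a matrix $Z$ with $|Z|\lesssim\delta$ and $X_\gamma\approx\gamma(Z)-Z$. In particular, $X_1\approx0$ and $X_\gamma\approx P(\gamma(Z)-Z)P$.

Setting one variable in (4) equal to $1$, and then the other, gives
$$W_\gamma-W_\gamma P\approx P\gamma(W_1),\qquad W_\gamma P-X_\gamma\approx W_1P,$$
where the second relation has been multiplied on the right by $P$. For $Y=PZP+PW_1-W_1P$, we deduce that
$$W_\gamma\approx X_\gamma+P\gamma(W_1)+W_1P\approx P\gamma(Y)-YP.$$
Therefore
$$U'_\gamma=(1+Y)U_\gamma\,\gamma(1+Y)^{-1}\approx W_\gamma+YP-P\gamma(Y)\approx0.\qquad∎$$

### 2.3. Descent on an interval

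**Definition 2.3.1.** For a module $M$ over an imperfect period ring, write $\tilde M$ for its extension to the corresponding perfect one. A *form* of a $\tilde\Lambda^I$-module $N$ is a finite projective $\Lambda^I$-submodule $M$ for which $\tilde M\to N$ is an isomorphism. For a module $M$ over $\Lambda^I$ or $\tilde\Lambda^I$, write $M_m$ for its pullback along $\varphi^m$, which is a module over $\Lambda^{I/q^m}$ or $\tilde\Lambda^{I/q^m}$.

**Proposition 2.3.2.** *Let $G$ be an open subgroup of $\Gamma$.*

*(a) For any $G$-module $M$ over $\Lambda^I$ and any $k$, the map $H^k(G,M_m)\to H^k(G,\tilde M_m)$ is bijective for all large $m$.*

*(b) If $M$ and $M'$ are $G$-stable forms of a $G$-module over $\tilde\Lambda^I$, then $M_m=M'_m$ for all large $m$.*

*(c) If $N$ is a $\Gamma$-module over $\tilde\Lambda^I$, then $N_m$ has a $\Gamma$-stable form for all large $m$.*

*Proof.* A matrix cocycle $U$ is bounded by some $b$. Given $\epsilon>0$, its restriction to $\Gamma_n$ is $(b,\epsilon)$-small for large $n$, by continuity. Fix such an $n$. Since $\varphi$ is an isometry, $\varphi^m(U)$ is also $(b,\epsilon)$-small on $\Gamma_n$ for every $m$. For large $m$, Proposition 2.1.4 applies to $\Gamma_n$ and $I/q^m$ in any given finite range of degrees.

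In (a), Lemma 2.2.2 now shows that $H^i(\Gamma_n,\tilde M_m/M_m)=0$ for $i\le k$. The same holds for $G$, by the Hochschild–Serre spectral sequence for the finite quotient $G/\Gamma_n$. This proves (a).

For (b), apply (a) with $k=0$ to $\operatorname{Hom}(M,M')$ and $\operatorname{Hom}(M',M)$. The identity map is an invariant element of the extension of each to $\tilde\Lambda^I$.

In (c), Lemma 2.2.3 gives a $\Gamma_n$-stable form $M$ of some $N_m$. Its finitely many translates under $\Gamma$ are also $\Gamma_n$-stable forms, since $\Gamma_n$ is normal. By (b), they coincide after a further pullback. ∎

## 3. $\varphi$-modules

We next collect the arguments which make no use of Hypothesis 1.1.3(c).

### 3.1. Rings of type $\mathbf A$

**Lemma 3.1.1.** *(a) For any $\varphi$-module $M$ over $\tilde{\mathbf A}^\dagger$, the map $\varphi-1$ is bijective on $(M\otimes\tilde{\mathbf A})/M$.*

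*(b) Base extension of $\varphi$-modules from $\tilde{\mathbf A}^\dagger$ to $\tilde{\mathbf A}$ is an equivalence.*

*Proof.* Every $\varphi$-module $M$ is a direct summand of a free one. Indeed, if $M\oplus N=F$ is a free module, then
$$\varphi^*(N\oplus F)\cong\varphi^*N\oplus\varphi^*M\oplus N\cong F\oplus N.$$
Part (a), applied to internal Homs, gives full faithfulness in (b), and so lets us descend projectors. We may thus work with free modules, on which Frobenius acts by $v\mapsto\Phi\varphi(v)$ for an invertible matrix $\Phi$.

For injectivity in (a), suppose that $\Phi\varphi(v)-v$ lies in $M$. Then $v=\Psi\varphi^{-1}(v)+w$, with $\Psi$ and $w$ defined over some $\tilde{\mathbf A}^r$. The quotient norm $a_n=\max_{i<n}p^{-i}|v_i|^r$ of $v$ modulo $\varpi^n$ satisfies
$$a_n\le\max\{|\Psi|_r\,a_n^{1/q},|w|_r\}.$$
So the $a_n$ are bounded, and $v$ is defined over $\tilde{\mathbf A}^s$ for $s<r$.

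Let $T$ be a bijective $\varphi$-semilinear operator on a finite free $\tilde R$-module. Then $|T^{-1}v|\le c|v|^{1/q}$ for some $c$, and $v\equiv T^{-j}v$ modulo the image of $T-1$. Every class modulo this image therefore has a representative whose norm is bounded by a constant depending only on $T$.

For surjectivity in (a), take $T(y)=\bar\Phi\varphi(y)$. Adding $(\varphi-1)(\varpi^i[y])$ to a vector adds $(T-1)y$ to its $i$-th digit and fixes the earlier digits. Doing this for $i=0,1,\dots$, we make the digits bounded, so that the vector lies in $M$.

For essential surjectivity in (b), take $T(Z)=\bar\Phi\varphi(Z\bar\Phi^{-1})$. For $i\ge1$, the change of basis $1+\varpi^i[Y]$ adds $(T-1)(Y\bar\Phi)$ to the $i$-th digit of $\Phi$ and fixes the earlier digits. We may thus make the digits of $\Phi$ bounded. Then $|[\bar\Phi^{-1}]\Phi-1|_r<1$ for small $r$, so $\Phi$ is invertible over $\tilde{\mathbf A}^\dagger$. ∎

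**Lemma 3.1.2.** *For any $\varphi$-module $M$ over $\mathbf A$ and any $k$, the map $\varphi-1$ is bijective on $C^k(\Gamma,\tilde M)/C^k(\Gamma,M)$.*

*Proof.* This quotient is $\varpi$-torsion-free and $\varpi$-adically complete, so we may reduce modulo $\varpi$. We obtain the complete normed group $C^k(\Gamma,M\otimes\tilde R)/C^k(\Gamma,M\otimes R)$.

By Hypothesis 1.1.3(a), any cochain is the sum of one with values in some $M\otimes\varphi^{-m}(R)$ and an arbitrarily small one. The first is killed in the quotient by $\varphi^m$. The iterates of the second under $\varphi$ tend to zero, because $|\varphi(v)|\le c|v|^q$ for some $c$. Hence $\sum_{j\ge0}\varphi^j$ converges pointwise to an inverse of $1-\varphi$. ∎

### 3.2. Glueing in type $\mathbf C$

**Hypothesis 3.2.1.** Throughout §3.2, fix $r\le r_0$. For $j\ge0$, put $I_j=[r/q^{j+1},r/q^j]$, and let $J_j=I_j\cap I_{j+1}$, a single point. By Lemma 1.2.1, $\mathbf B^r$ is dense in every $\mathbf C^{I_j}$ and $\mathbf C^{J_j}$. The results below also apply to the perfect rings, on taking $\sigma$ to be the Teichmüller map.

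**Lemma 3.2.2.** *The sequence*
$$0\to\mathbf C^r\to\prod_j\mathbf C^{I_j}\xrightarrow{\ \partial\ }\prod_j\mathbf C^{J_j}\to0,\qquad(\partial y)_j=y_j-y_{j+1},$$
*is exact. If $|x_j|\to0$, then $(x_j)$ has a preimage $(y_j)$ with $\sup_j|y_j|\le\sup_j|x_j|$.*

*Proof.* For $x=\sum_i\varpi^i\sigma(a_i)\in\mathbf B^r$, let $x^+$ be the sum of the terms with $|a_i|\le1$, and put $x^-=x-x^+$. By Lemma 1.2.1, $|x|_t=\max\{|x^+|_t,|x^-|_t\}$, where the first term is nonincreasing in $t$ and the second is nondecreasing.

By summing series, we can therefore split any $x_j\in\mathbf C^{J_j}$ as $x_j^++x_j^-$. Here $x_j^+$ extends to the $I_k$ with $k\le j$, and $x_j^-$ extends to the $I_k$ with $k>j$, in each case with norm at most $|x_j|$. If $|x_j|\to0$, the required preimage is
$$y_k=\sum_{j\ge k}x_j^+-\sum_{j<k}x_j^-.$$
For a general sequence $x$, density lets us choose $y_0,y_1,\dots$ in turn so that $x-\partial y$ is a null sequence. Hence $\partial$ is surjective.

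Injectivity on the left is clear. Suppose finally that $\partial y=0$. Given $n$ and $\epsilon>0$, choose $w_j\in\mathbf B^r$ within $\epsilon$ of $y_j$ for $j\le n$. Put $x_j=w_j-w_{j+1}$ and $w=w_0-\sum_{j<n}x_j^+\in\mathbf B^r$. For $k\le n$, the difference
$$w-w_k=\sum_{j<k}x_j^--\sum_{k\le j<n}x_j^+$$
has norm at most $\epsilon$ on $I_k$. As $n\to\infty$ and $\epsilon\to0$, the elements $w$ converge in $\mathbf C^r$ to a preimage of $y$. ∎

**Lemma 3.2.3.** *Let $M_j$ be finite projective $\mathbf C^{I_j}$-modules, each generated by $\ell$ elements, with given isomorphisms between $M_{j+1}$ and $M_j$ over $J_j$. Then these data arise from a finite projective $\mathbf C^r$-module.*

*Proof.* Write $M_j$ as the image of an $\ell\times\ell$ idempotent $e_j$. Over $J_j$, the isomorphism and its inverse are given by matrices $a=e_jae_{j+1}$ and $b=e_{j+1}be_j$ with $ab=e_j$ and $ba=e_{j+1}$. Put
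$$w(a,b)=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-b&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}=\begin{pmatrix}1-e_j&a\\-b&1-e_{j+1}\end{pmatrix},$$
and define $w(1,1)$ by the same product. Then $g_j=w(a,b)w(1,1)^{-1}$ is a product of elementary matrices. For $f_j=\operatorname{diag}(e_j,0)$, we have $f_jg_j=g_jf_{j+1}$, and $g_j$ induces the given isomorphism between the images.

It suffices to find $h_j\in\mathrm{GL}_{2\ell}(\mathbf C^{I_j})$ with $h_j=g_jh_{j+1}$ over $J_j$. For then the idempotents $h_j^{-1}f_jh_j$ glue by Lemma 3.2.2, and the image of the resulting idempotent is the required module.

Starting with $k_0=1$, choose products $k_j$ of elementary matrices over $\mathbf C^{I_j}$ as follows. Given $k_j$, approximate each elementary factor of $g_j^{-1}k_j$ by an elementary matrix over $\mathbf C^{I_{j+1}}$. This yields $k_{j+1}$ with
$$k_j^{-1}g_jk_{j+1}=1+x_j,\qquad|x_j|\le2^{-j-1}.$$
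By Lemma 3.2.2, we can successively solve
$$(\partial y^{(0)})_j=x_j,\qquad(\partial y^{(i+1)})_j=x_j\,y^{(i)}_{j+1},$$
with $\sup_j|y^{(i)}_j|\le2^{-i-1}$. The sum $y=\sum_iy^{(i)}$ satisfies $1+y_j=(1+x_j)(1+y_{j+1})$. We may therefore take $h_j=k_j(1+y_j)$. ∎

## 4. $(\varphi,\Gamma)$-modules

We now assemble the preceding results.

### 4.1. Proof of Theorem 0.1.1

A $(\varphi,\Gamma)$-module $M$ over $\mathbf A^\dagger$, $\mathbf C$ or their perfect analogues is defined, together with its Frobenius isomorphism, at some radius $r\le r_0$. For each relevant interval $I\subseteq[0,r]$, it gives a $\Gamma$-module $M^I$. Frobenius identifies $(M^I)_m$ with $M^{I/q^m}$, so a pullback in Proposition 2.3.2 amounts to decreasing $r$.

*Cohomology.* The perfect Banach ring $C^k(\Gamma,\tilde R)$ has period rings $C^k(\Gamma,\tilde{\mathbf A})$ and $C^k(\Gamma,\tilde{\mathbf A}^\dagger)$. For the latter, note that at radius $r$ both rings are completions of the ring of locally constant functions. Applying Lemma 3.1.1(a) to these rings proves (c) for $\tilde{\mathbf A}^\dagger\to\tilde{\mathbf A}$. Lemma 3.1.2 proves it for $\mathbf A\to\tilde{\mathbf A}$.

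In the remaining two cases, $\Gamma$-cohomology is already preserved. For $\mathbf A^\dagger\to\tilde{\mathbf A}^\dagger$, apply Proposition 2.3.2(a) to $[0,r]$ and take the direct limit over $m$.

For $\mathbf C\to\tilde{\mathbf C}$, fix $k$ and apply Proposition 2.3.2(a) to $I_0$ and $J_0$. After replacing $r$ with $r/q^m$ for any large $m$, cohomology in degrees at most $k$ is preserved on every $I_j$ and $J_j$. The sequence of Lemma 3.2.2 is a short exact sequence of Fréchet spaces over $E$. By the open mapping theorem, it stays exact after tensoring with the module and taking continuous cochains. The five lemma gives the comparison over $\mathbf C^r$ in degrees at most $k$, and we again pass to the direct limit.

*Full faithfulness.* Apply (c) in degree $0$ to internal Homs.

*Essential surjectivity in (a).* Start with a $(\varphi,\Gamma)$-module over $\tilde{\mathbf A}$. By Lemma 3.1.1(b), its underlying $\varphi$-module descends to a $\varphi$-module $N$ over $\tilde{\mathbf A}^\dagger$. The matrix cocycle is a morphism of $\varphi$-modules over $C^1(\Gamma,\tilde{\mathbf A})$, from the extension of $N$ along $x\mapsto(\gamma\mapsto\gamma(x))$ to its extension along the constant functions. By the same lemma for $C^1(\Gamma,\tilde R)$, this morphism is defined over $C^1(\Gamma,\tilde{\mathbf A}^\dagger)$. Thus $N$ is a $(\varphi,\Gamma)$-module.

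By Proposition 2.3.2(c), after decreasing $r$, the module $N^{[0,r]}$ has a $\Gamma$-stable form $M$. Both $\varphi^*M$ and $M\otimes\mathbf A^{r/q}$ are $\Gamma$-stable forms of $N^{[0,r/q]}$. By Proposition 2.3.2(b), they agree after a further pullback. Then $M\otimes\mathbf A^\dagger$ is the required $(\varphi,\Gamma)$-module. Since the functor from $\mathbf A^\dagger$ to $\tilde{\mathbf A}$ factors through $\mathbf A$, all four categories are equivalent.

*Essential surjectivity in (b).* Let $N$ be a $(\varphi,\Gamma)$-module over $\tilde{\mathbf C}$, with model $N^r$ over $\tilde{\mathbf C}^r$. As before, we may assume that $N^{I_0}$ has a $\Gamma$-stable form $M_0$, and that $M_0$ and $\varphi^*M_0$ induce the same form over $J_0$. The pullbacks $M_j$ of $M_0$ are then forms of the $N^{I_j}$ which agree over the $J_j$, and they have a common number of generators.

By Lemma 3.2.3, the $M_j$ glue to a finite projective $\mathbf C^r$-module $M$. By Lemma 3.2.2 and its perfect analogue, $\tilde M=N^r$, and $M$ consists of the elements of $N^r$ whose image over each $I_j$ lies in $M_j$. This description shows that $M$ is $\Gamma$-stable. It also shows that $\varphi^*M=M\otimes\mathbf C^{r/q}$, since both are cut out by the $M_j$ with $j\ge1$. Hence $M\otimes\mathbf C$ is the required $(\varphi,\Gamma)$-module.

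Finally, base extension is an exact tensor functor. Its quasi-inverse is exact because (c) in degree $1$, applied to internal Homs, shows that extensions descend. ∎

### 4.2. Auxiliary rings

The statements in [KL2] include some intermediate rings, which we now account for.

**Definition 4.2.1.** For $*\in\{\mathbf A,\mathbf A^\dagger,\mathbf C\}$, put $\breve *=\varinjlim_m\varphi^{-m}(*)$. Put also $\breve\Lambda^I=\varinjlim_m\varphi^{-m}(\Lambda^{I/q^m})$. Let $\hat{\mathbf A}$ be the $\varpi$-adic closure of $\breve{\mathbf A}$. Let $\hat{\mathbf A}^\dagger$ be the union over $r$ of the completions of $\breve\Lambda^{[0,r]}$ for the maximum of $|\cdot|_r$ and the $\varpi$-adic norm. Continuity of cocycles over these last two rings is tested in $\tilde{\mathbf A}$ and $\tilde{\mathbf A}^\dagger$.

**Corollary 4.2.2.** *The rings $\breve{\mathbf A}$, $\breve{\mathbf A}^\dagger$, $\hat{\mathbf A}$, $\hat{\mathbf A}^\dagger$ may be added to Theorem 0.1.1(a), and $\breve{\mathbf C}$ may be added to (b). For every interval $I$, base extension of $\Gamma$-modules from $\breve\Lambda^I$ to $\tilde\Lambda^I$ is an equivalence.*

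*Proof.* The last assertion restates Proposition 2.3.2(c), together with (a) for $k=0$. Any object or morphism over $\breve *$ is defined over $*$ after a Frobenius pullback, and this pullback does not change its isomorphism class.

For $\hat{\mathbf A}$ and $\hat{\mathbf A}^\dagger$, it is enough to show that base extension to $\tilde{\mathbf A}$ creates no new $\varphi$-invariants, since the equivalence from $\mathbf A^\dagger$ factors through them.

The reduction of a $\varphi$-module over $\hat{\mathbf A}$ descends to a $\varphi$-module $D$ over some $\varphi^{-m}(R)$. As in Lemma 3.1.2, $\varphi-1$ is bijective on $(D\otimes\tilde R)/D$. It is also bijective on $(D\otimes R^{\mathrm{perf}})/D$, where $\varphi$ is locally nilpotent. It is therefore bijective on the quotient, which settles the case of $\hat{\mathbf A}$.

Extend $\sigma$ to $R^{\mathrm{perf}}$ by $\sigma(x)=\varphi^{-m}(\sigma(\varphi^m(x)))$, with $m$ minimal. Then (2) still holds, so the proof of Lemma 1.2.1 shows that $\hat{\mathbf A}^\dagger=\hat{\mathbf A}\cap\tilde{\mathbf A}^\dagger$. The case of $\hat{\mathbf A}^\dagger$ thus follows from that of $\hat{\mathbf A}$ and Lemma 3.1.1(a). ∎

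**Remark 4.2.3.** The last assertion of Corollary 4.2.2, together with §3.2, gives the versions of (b) for bundles and for a single interval. The other equivalences in [KL2, Theorem 5.7.5] involve only perfect rings.

## Appendix A. Remarks on the hypotheses

We record the two points mentioned in §0.1. The first is needed because the differentials need not be linear over a nontrivially valued field, so that the open mapping theorem does not apply directly.

**Lemma A.1.** *Suppose that $\Gamma$ is a $p$-adic Lie group, and that $R$ contains a unit $u$ with $|u|=|u^{-1}|^{-1}<1$. If the complexes in Hypothesis 1.1.3(c) are exact for all large $n$, then they are strict exact for all large $n$.*

For the cyclotomic and Galois toric towers of [KL2], one may take for $u$ the usual element $\bar\pi$.

*Proof.* Take $n$ so large that $G=\Gamma_n$ has finite $p$-cohomological dimension [L] and $|\gamma(u)/u-1|\le|u|^2$ for $\gamma\in G$. Then
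$$|d(u^jx)-u^jdx|\le|u|^2|u^jx|\qquad(j\in\mathbb Z).$$
Both inequalities persist when $u$ is replaced with $u^p$.

In high degrees, the completed bar resolution of $\mathbb F_p$ over $\mathbb F_p[[G]]$ splits. The resulting homotopy preserves the cochains with values in any given ball, so these degrees are strict exact.

We proceed by descending induction, assuming strict exactness in degree $k+1$ with constant $c$. By Baire's theorem, there are $\rho,T>0$ such that every $k$-cocycle of norm at most $\rho$ is a limit of coboundaries $dy$ with $|y|\le T$. Raising $u$ to a power of $p$, we may assume that $c|u|^2\le1/2$ and $T|u|\le\rho/2$.

Given a nonzero $k$-cocycle $z$, choose $j$ with $\rho|u|<|u^jz|\le\rho$. Then $u^jz$ lies within $|u^jz|/2$ of a cocycle, and hence of some $dy$ with $|y|\le T$. For $y'=u^{-j}y$, we obtain
$$|y'|\le\frac{T|z|}{\rho|u|},\qquad|z-dy'|\le\frac{|z|}2.$$
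Iterating gives a bounded primitive of $z$. ∎

**Remark A.2.** In [KL2, Definition 5.5.4], a $\Gamma$-structure is a descent datum over the imperfect rings attached to the fibre powers of $\psi$. Suppose that these rings are defined literally as in Example 1.1.4. For large $n$, the map $\theta\circ\varphi_0^{-n}$ then turns such a datum over $\mathbf A^\dagger$ into a descent datum for the finite étale map $A_0\to A_n$.

For $E=A_0=\mathbb Q_p$ and $q=p$, Theorem 0.1.1(a) would thus imply that $V\otimes\mathbb C_p$ is trivial for every $p$-adic Galois representation $V$. By Tate's theorem, this fails for $V=\mathbb Q_p(1)$. Du and Liu use this specialization to show that the Kummer tower is not decompleting [DL, Appendix A]. This is why we work with continuous actions, as do [DLLZ] and [DMY].
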